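# Special quadratic birational transformations with base locus of dimension at most three: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Staglianò's classification of special quadratic birational transformations whose base locus has dimension at most three. Tangential projection bounds the degree of the base locus, and one Segre class computation on a surface determines its adjunction map.

## 1. The theorem

We work over ℂ. Let φ: ℙⁿ ⇢ Z ⊂ ℙⁿ⁺ᵃ be a birational map given by quadrics without fixed component, whose base scheme X is smooth and connected. We keep the hypotheses of [S2]:

- **(H1)** Z is nondegenerate, linearly normal and locally factorial.
- **(H2)** φ⁻¹ is given by forms of degree d whose common zero set on Z is the base locus B of φ⁻¹.
- **(H3)** Sing Z ≠ B as sets.

Write r, λ, g for the dimension, degree and sectional genus of X. Write Δ and c for the degree and coindex of Z, so that −K_Z = O(n+1−c).

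**Theorem (Staglianò [S2, Theorem 7.1]).** *If r ≤ 3, then φ belongs to one of the following 33 rows.*

| r | n | a | λ | g | X | d | Δ | c |
|---|---|---|---|---|---|---|---|---|
|1|3|1|2|0|conic|1|2|1|
|1|4|0|5|1|elliptic quintic|3|1|0|
|1|4|1|4|0|rational normal quartic|2|2|1|
|1|4|3|3|0|twisted cubic|1|5|2|
|2|4|1|2|0|quadric Q²|1|2|1|
|2|5|0|4|0|Veronese surface|2|1|0|
|2|5|3|3|0|rational normal scroll|1|5|2|
|2|6|0|7|1|elliptic scroll with e = −1|4|1|0|
|2|6|0|8|3|Bl₈ℙ², H = 4ℓ−E₁−…−E₈|4|1|0|
|2|6|1|7|2|Bl₆ℙ², H = 4ℓ−2E₀−E₁−…−E₅|3|2|1|
|2|6|2|6|1|del Pezzo surface Bl₃ℙ²|2|4|2|
|2|6|3|5|0|rational normal scroll|2|5|2|
|2|6|5|5|1|del Pezzo surface Bl₄ℙ²|1|12|3|
|2|6|6|4|0|rational normal scroll|1|14|3|
|3|5|1|2|0|quadric Q³|1|2|1|
|3|6|3|3|0|ℙ¹×ℙ²|1|5|2|
|3|7|1|6|1|hyperplane section of ℙ²×ℙ²|2|2|1|
|3|7|5|5|1|linear section of 𝔾(1,4)|1|12|3|
|3|7|6|4|0|rational normal scroll|1|14|3|
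|3|8|0|12|6|ℙ_Y(ℰ), Y quintic del Pezzo, c₁ = −2K_Y, c₂ = 8|5|1|0|
|3|8|0|13|8|projection of a Fano threefold from a point on it|5|1|0|
|3|8|1|11|5|Bl₅Q³, H = 2H_Q−E₁−…−E₅|3|3|2|
|3|8|1|11|5|scroll over 𝔽₁|4|2|1|
|3|8|1|12|7|linear section of the spinor tenfold|4|2|1|
|3|8|2|10|4|scroll over Q²|3|4|2|
|3|8|3|9|3|scroll over ℙ²|2|8|3|
|3|8|3|9|3|quadric fibration over ℙ¹|3|5|2|
|3|8|4|8|2|hyperplane section of ℙ¹×Q³|2|10|3|
|3|8|6|6|0|rational normal scroll|2|14|3|
|3|8|7|8|3|ℙ(ℰ) over ℙ², 0→O→ℰ→I_{p₁,…,p₈}(4)→0|1|29|4|
|3|8|8|7|2|Edge variety: a (1,2) divisor in ℙ¹×ℙ³|1|33|4|
|3|8|9|6|1|ℙ¹×ℙ¹×ℙ¹|1|38|4|
|3|8|10|5|0|rational normal scroll|1|42|4|

### Previous work

Crauder and Katz [CK] treated Z = ℙⁿ with r ≤ 2. For smooth Z, Alzati and Sierra [AS] treated r ≤ 3 except for n = 8, and Fu and Hwang [FH] treated d = 1. Staglianò settled the two open existence cases in [S3].

The only proof of the full theorem that I know is that of [S2]. It uses:

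- the classifications of quadratic entry locus and conic-connected manifolds;
- the classification of surfaces and threefolds with one apparent double point;
- refined Castelnuovo theory and the double point formula;
- the small-degree classifications of Ionescu, Fania–Livorni and Besana–Biancofiore;
- the separate paper [S1] for a = 1;
- a computer calculation to exclude one case.

### What is new

The proof in §§2–6 uses none of these. Its main points are the inequality λ+k ≤ 2ʳ+d of Lemma 3 and formula (8). They reduce the hardest case, n = 8, to a table with eight columns. We also identify the base of the scroll of degree 12, which [S2] describes only as a birationally ruled surface with K² = 5. Section 7 treats existence and is not needed for the classification.

Lemmas 1 and 2 follow [ESB] and [S1]; the vanishing is attributed in [S1] to Mella and Russo. The method of Lemma 3 comes from [CMR], and Staglianò noted the inequality for n = 8 in a comment in the source file of [S2]. The spinor map of §6 is Mukai's [M]. All of these are proved below.

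### Quoted results

We use standard facts: Kawamata–Viehweg vanishing, the Lefschetz, Hodge index and Clifford theorems, and Castelnuovo's genus bound. We also use that a rational curve of bounded degree through one general point is free, and through two general points is very free. Beyond these, we need three results.

**(A)** [ESB, Theorem 1.1]. A proper birational morphism of smooth varieties, whose exceptional locus is an irreducible divisor with smooth image, is the blow-up of that image.

**(B)** *Adjunction* [SV], [BS]. Let X be a nonlinear projective manifold of dimension r ≥ 2 with hyperplane class H, and put **L = K_X+(r−1)H**. Then L is globally generated unless X is a quadric, a Veronese surface or a scroll over a curve. If L is globally generated, let f: X → Y be the connected part of the morphism it defines. Then Y is smooth, and L = f\*A with A ample and globally generated. Moreover, one of the following holds:

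- L = 0;
- f is a quadric fibration over a curve;
- f is a scroll over a surface;
- f is the blow-up of finitely many distinct points.

**(C)** See [F]. A nonlinear manifold of minimal degree is a quadric, a rational normal scroll or the Veronese surface. A threefold with −K = 2H of degree 5 is a linear section of 𝔾(1,4). One of degree 6 is (ℙ¹)³ or a hyperplane section of ℙ²×ℙ².

## 2. The graph of φ

Let σ: W → ℙⁿ be the blow-up of X, with exceptional divisor E. Then W is the graph of φ. Let τ: W → Z be the other projection. The pulled-back hyperplane classes H and G = 2H−E form a basis of Pic W. With **δ = 2r+2−n**, we have

$$-K_W=(\delta+1)H+(n-r-1)G.\tag{1}$$

**Lemma 1.**

1. D = τ⁻¹(B) is a prime divisor of class dG−H, and Gⁿ⁻¹H = dΔ.
2. X spans ℙⁿ if d > 1, and spans a hyperplane if d = 1.
3. We have δ ≥ 0 and dim B = n−δ−2. A general fibre of D → B is a linear space of dimension δ+1 in ℙⁿ, meeting X in a quadric hypersurface.
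4. σ(D) = Sec X, and the line through two general points of X lies in a general fibre. In particular, if δ > 0 these points lie on a possibly reducible conic of X.

*Proof.* The forms in (H2) pull back to θx₀,…,θxₙ, where θ is a section of dG−H vanishing exactly on τ⁻¹(B). Since codim B ≥ 2, every component of div θ is orthogonal to Gⁿ⁻¹. The classes orthogonal to Gⁿ⁻¹ are therefore the multiples of the primitive class dG−H. So div θ is prime, which proves 1.

Hyperplanes through X correspond to members of |G−H|, and (G−H)Gⁿ⁻¹ = (1−d)Δ. For d = 1 the only member is the exceptional divisor D. This proves 2. In particular X is not linear, so r ≥ 1.

The map τ is an isomorphism outside B. By (H3), Z is smooth at a general point of B, and by (A), τ is the blow-up of B near that point. So a general fibre is F = ℙᵐ with m ≥ 1, D|_F = O(−1) and K_W|_F = O(−m). Hence H|_F = O(1) and E|_F = O(2), and (1) gives m = δ+1. Since D ≠ E, this proves 3.

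Such fibres are covered by secant or tangent lines. Conversely, τ contracts every secant line not contained in X. This proves 4. ∎

**Lemma 2.** We have h⁰(I_X(2)) = n+1+a, and Hʲ(I_X(t)) = 0 for j > 0 and t ≥ 1−δ. Moreover c = r+2−d(δ+1) ≥ 0, and

$$c=0\iff a=0;\qquad c=1\Rightarrow(a,\Delta)=(1,2);\qquad c=2\Rightarrow\Delta=a+2;\qquad c=3\Rightarrow\Delta=2a+2.\tag{2}$$

*Proof.* By (H1), h⁰(G) = h⁰(O_Z(1)) = n+1+a. The vanishing holds because

tH−E−K_W = (t+δ−1)H+(n−r)G

is nef and big.

By (1), K_W = −iG+(δ+1)D with i = n−r−1+d(δ+1). So Z is a Gorenstein Fano variety with canonical singularities, and c = n+1−i. By vanishing and duality, its Hilbert polynomial P computes h⁰ for t > −i and satisfies P(t) = (−1)ⁿP(−i−t). Its Hilbert series is therefore h(z)/(1−z)ⁿ⁺¹, where h = 1+az+… is palindromic of degree c and h(1) = Δ. This gives (2), since a = 0 means Z = ℙⁿ. ∎

## 3. The degree bound

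**Lemma 3.** Let δ = 0 and r ∈ {2,3}, and let x ∈ X be general. Projection from the tangent space T_xX maps X birationally onto a hypersurface of degree at most d.

If L is nef, the number k of lines of X through x is finite, and it is zero for r = 2. The hypersurface then has degree λ−2ʳ+k, so

$$\lambda+k\le 2^r+d.\tag{3}$$

*Proof.* Put E_x = σ⁻¹(x) ≅ ℙʳ⁺¹. The projection sends y to the point where the strict transform of the line xy meets E_x. For general y this line is a whole fibre of τ, and it meets X only in x and y. So the image of y determines y. That image lies in D∩E_x, a hypersurface of degree d in E_x. This proves the first assertion.

Suppose L is nef. A line ℓ through x has globally generated normal bundle of degree r−3−L·ℓ. So r = 3 and the normal bundle is trivial. Hence the scheme of lines through x consists of k reduced points.

Take affine coordinates (u,z) centred at x, with T_xX = {z = 0}. The quadrics defining X have the form

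l_j(z) + γ_j(u) + (an element of 𝔪_x·(z)),

where the γ_j are quadratic forms and the l_j span all linear forms in z. The γ_j define the scheme of lines through x, and they define T_xX∩X as the cone over it. By Nakayama's lemma, (z) = (γ_j(u)) in O_{X,x}, where u is a system of local coordinates.

Let P be the exceptional divisor of Bl_xX. It follows that the projection is given by a subsystem of |H−2P| whose base scheme is the disjoint union of the k lines. Each has normal bundle O(−1)² and degree −1 against H−2P. Blowing one up therefore raises the top self-intersection by 3−2 = 1. Since (H−2P)ʳ = λ−2ʳ, the image has degree λ−2ʳ+k. ∎

## 4. The Hilbert polynomial

Let s be the codimension of X in its span. Let C ⊂ ℙˢ⁺¹ be a general curve section. For r ≥ 2, let S be a general surface section and put q = h¹(O_S) = h¹(O_X). For r = 1, put q = 0.

### 4.1. The case p_g(S) > 0

By (B), L is globally generated. Suppose δ > 0. Each component of a conic through two general points has L-degree at most r−3 ≤ 0, because it is a very free conic or a free line. Then L = 0 and K_S = −H, a contradiction. So δ = 0.

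Since K_S·H ≥ 0, we have λ ≤ 2g−2. Clifford's theorem and (3) give

2s+2 ≤ λ ≤ 2ʳ+d−k.

Here d ≤ r+2. Also s = r+2 if d > 1, and s = r+1 if d = 1. The only possibility is r = 3, s = 5 and λ ∈ {12,13}.

**λ = 12.** Equality holds in Clifford's theorem, so C is canonical of genus 7. Then K_S = 0, and K_X = −H by the Lefschetz theorem. Riemann–Roch gives h⁰(O_X(2)) = 35, so a = 1. By (2) and (3), d = 4, Δ = 2 and k = 0. We identify X in §6.

**λ = 13.** Here d = 5 and a = 0, and 8 ≤ g ≤ 9 by Castelnuovo's bound. Lemma 2 gives χ(O_X(1)) = 9 and χ(O_X(2)) = 36. Restricting to S and C, we obtain χ(O_X) = 9−g and χ(O_S) = 2g−14.

If g = 9, then p_g(S) ≥ 3 and K_S·H = 3. This gives a net of degree 3 on C, contradicting Clifford's theorem.

So g = 8, and h⁰(K_X+H) = χ(O_S)−χ(O_X) = 1. The divisor P ∈ |K_X+H| has degree 1, so it is a plane. We have L = H+P and 2L|_P = K_P+3H = 0. Thus f contracts exactly P, and by (B), X = Bl_pY. Finally f\*(−K_Y) = −K_X+2P = L. So Y is Fano, −K_Y is globally generated, and its sections vanishing at p embed Bl_pY as X. Hence −K_Y is very ample and X is the projection of Y from p.

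### 4.2. The case p_g(S) = 0 or r = 1

If r = 3, then χ(O_X(−1)) = −h⁰(K_X+H) = 0. So for r ≥ 2 we have χ(O_X) = 1−q, and h⁰(L) = χ(K_S+H) = g−q.

Let N be the number of independent quadrics containing X in its span. Thus N = n+1+a if d > 1, and N = a if d = 1. Lemma 2 and the restriction sequences give

$$\lambda+1-g=s+2+(r-1)q,\qquad 2\lambda+1-g=\tbinom{s+3}{2}-N-\tbinom{r-1}{2}q.\tag{4}$$

We need one more formula. On the blow-up of a smooth surface S ⊂ ℙᵐ, the Segre class formula [Ful, Proposition 4.4] reads

(2H−E)ᵐ = 2ᵐ − ∫_S (1+2H)ᵐ(1+H)⁻ᵐ⁻¹c(T_S).

Taking m = 6 and m = 7 gives

$$\begin{aligned}\Delta&=64-c_2(S)+5K_SH-4\lambda&&(r=2,\ n=6),\\ d\Delta&=128-c_2(S)+6K_SH-8\lambda&&(r=3,\ n=8).\end{aligned}\tag{5}$$

**Suppose q > 0.** Then δ = 0 by Lemma 2. Also d > 1, since otherwise X is rational by Lemma 3. So s = r+2, and (4) becomes

$$a+(g-q)=\tbinom{r+1}{2}(1-q).$$

Hence q = g = 1, a = 0 and λ = 2r+3. Since h⁰(L) = 0, X is an elliptic scroll by (B).

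For r = 3, (5) gives dΔ = 2, whereas a = 0 forces d = 5. So r = 2 and d = 4. The invariant e is odd and at least −1, and the minimal section has degree (7−e)/2. This section is not a plane cubic, because X is cut out by quadrics. So e = −1.

**From now on q = 0.** Then (4) reads

$$\lambda=s+1+g,\qquad N=\tbinom{s+1}{2}-g.\tag{6}$$

For r ≥ 2 put **μ = L²Hʳ⁻² = (K_S+H)²**. Noether's formula gives c₂(S) = 8−μ+4g−λ, so (5) becomes

$$\Delta=46+\mu+6g-8\lambda\qquad(r=2,\ n=6),\tag{7}$$

$$d\Delta=108+\mu+8g-13\lambda\qquad(r=3,\ n=8).\tag{8}$$

## 5. Reading off the table

If g = 0, then X has minimal degree, and μ = 4−λ when X is a scroll.

If g ≥ 1 and r ≥ 2, then L is globally generated, h⁰(L) = g and LHʳ⁻¹ = 2g−2. So g = 1 means L = 0, and g = 2 means that f is a quadric fibration over ℙ¹ with fibre class L. In both cases μ = 0.

For a threefold scroll X = ℙ_Y(ℰ) over a surface, with cᵢ = cᵢ(ℰ), we have

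$$A=K_Y+c_1,\qquad A^2=\mu,\qquad Ac_1=2g-2,\qquad c_1^2-c_2=\lambda.\tag{9}$$

**Lemma 4.** Let r = 3 and g = 2. If s = 4, then X is a (1,2) divisor in ℙ¹×ℙ³. If s = 5, then X is a hyperplane section of ℙ¹×Q³.

*Proof.* The bundle ℰ = f_\*O(H) on ℙ¹ is globally generated of rank 4 with s+4 sections, so it has degree s. Let ξ and F be the tautological and fibre classes on ℙ(ℰ). Since λ = s+3, we have X ∼ 2ξ−(s−3)F.

A trivial summand of ℰ would give a curve of ξ-degree zero meeting X negatively. It would lie in X, contradicting ampleness of H. So ℰ is O(1)⁴ or O(1)³⊕O(2), and the first case is the first claim.

In the second case, ℙ(ℰ) is a hyperplane section of ℙ¹×ℙ⁴ mapping onto ℙ⁴. The divisor X ∼ 2(ξ−F) is the preimage of a quadric, which is smooth because X is. ∎

### 5.1. The case d = 1

Here c = s = r+1−δ. The variety B has dimension 2s−2 and is the image of the span of X under a quadrics. So a ≥ 2s−1. By (6), g ≤ (s−1)(s−2)/2.

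- **g = 0.** Since Sec X fills the span of X, X is not the Veronese surface. So X is a quadric or a scroll, with 1 ≤ s ≤ r+1. By (2), (6) and (8), (a,Δ) = (1,2), (3,5), (6,14), (10,42) for s = 1, 2, 3, 4. These are nine rows.
- **g = 1, s = 3.** X is a del Pezzo surface or threefold of degree 5, and (a,Δ) = (5,12).
- **g = 1, s = 4.** Here (a,Δ) = (9,38). The secant variety of a section of ℙ²×ℙ² lies in the determinantal cubic, so X = (ℙ¹)³.
- **g = 2, s = 4.** Lemma 4 gives the Edge variety, and (a,Δ) = (8,33).
- **g = 3, s = 4.** Here λ = 8, so k ≤ 1 by (3). This excludes a quadric fibration. Since h⁰(L) = 3, X is a scroll over a surface. As ℰ is ample, c₂ > 0, so c₁² > 8. Since Ac₁ = 4, the Hodge index theorem gives A² = 1. Thus Y = ℙ², c₁ = 4, c₂ = 8 and (a,Δ) = (7,29). A general section of ℰ vanishes at eight distinct points and gives the stated sequence.

### 5.2. The case d > 1, δ > 0

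Since c ≥ 0, we have d = 2, δ = 1 and c = r−2. Apply (2) and (6). For r = 2 we get (a,λ,g) = (0,4,0), and for r = 3 we get (1,6,1).

Neither a quartic surface scroll nor (ℙ¹)³ has a conic through two general points. By (C), X is the Veronese surface or a hyperplane section of ℙ²×ℙ².

### 5.3. The case d > 1, δ = 0, r ≤ 2

For r = 1, (6) gives λ = 4+g and a = 1−g. By (2), X is the rational normal quartic with d = 2, or the elliptic quintic with d = 3.

For r = 2, (6) and (7) give λ = 5+g, a = 3−g and Δ = 2a+μ. Also c = 4−d ≤ 2.

- **g = 0, 1.** By (2), d = 2 and Δ = a+2. X is a quintic scroll or a sextic del Pezzo surface.
- **g = 3.** Here a = 0, so d = 4 and μ = Δ = 1. Thus Y = ℙ² and H = L−K_X = 4ℓ−ΣEᵢ, with 16−λ = 8 points blown up.
- **g = 2.** Here Δ = 2, so d = 3. X is a conic bundle with K² = 3, hence with five singular fibres.

In the last case X has a section of self-intersection −1. Indeed, it has a negative section, and every section Γ satisfies Γ² = HΓ−3 ≥ −2. If Γ² = −2, contract Γ and the five fibre components disjoint from it. This gives five points on distinct rulings of a quadric cone. They are not coplanar, since there is no (−3)-section. Some plane therefore contains exactly three of them, and it cuts out a (−1)-section.

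Now contract a (−1)-section E₀ and the five fibre components disjoint from it. Then X = Bl₆ℙ², L = ℓ−E₀, and H = L−K_X is as stated.

### 5.4. The case d > 1, δ = 0, r = 3

Here c = 5−d, and (6) and (8) give

λ = 12−a, g = 6−a, **μ = dΔ−5a**.

If g = 0, then X is a scroll and μ = −2. By (2), (d,Δ) = (2,14).

If g ≥ 1, then μ ≥ 0, and (3) reads **a ≥ 4−d+k**. With (2), this leaves eight possibilities:

| (d,a) | (5,0) | (4,1) | (3,1) | (3,2) | (3,3) | (2,2) | (2,3) | (2,4) |
|---|---|---|---|---|---|---|---|---|
| Δ |1|2|3|4|5|6|8|10|
| g |6|5|5|4|3|4|3|2|
| μ |5|3|4|2|0|2|1|0|

**Suppose L is big.** Its image is a nondegenerate threefold in ℙᵍ⁻¹, so g ≥ 4 and L³ ≥ g−3. The Hodge index theorem gives

μ² ≥ (LH²)(L³) ≥ (2g−2)(g−3).

Only the column (3,1) satisfies this, and there L³ = 2. So A maps Y finitely and birationally onto a quadric, which is normal. Hence Y = Q³. From 2H = L−K_X we get H = 2A−ΣEᵢ, with 16−11 = 5 points blown up.

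**Suppose L is not big.** By (B), X is covered by lines, so k ≥ 1. This excludes (3,1) and (2,2). The other six columns are as follows.

- In (3,3) and (2,4), μ = 0. So X is a quadric fibration, and its base is ℙ¹ because q = 0. Lemma 4 identifies the second.
- In (2,3), (3,2) and (4,1), X is a scroll with A² = g−2 = 1, 2, 3. So A maps Y finitely and birationally onto a surface of minimal degree, which is normal. Thus Y = ℙ², Q², 𝔽₁ respectively.
- In (5,0), X is a scroll, and (9) gives A(K_Y+A) = 2A²−Ac₁ = 0. By Riemann–Roch and vanishing, h⁰(K_Y+A) = 1, so K_Y = −A. Thus Y is a quintic del Pezzo surface, c₁ = −2K_Y, c₁² = 20 and c₂ = 8.

It remains to identify the threefold of degree 12 from §4.1.

## 6. The spinor section

Here K_X = −H, k = 0, and Z ⊂ ℙ(V) is a quadric with dim V = 10. Let Q: ℂ⁹ → V be the quadratic map defining φ, and write Q(·,·) for its polarization. For x ∈ X put U_x = Q(x,ℂ⁹). This space has dimension 5. It is isotropic because ℙ(U_x) = τ(E_x) ⊂ Z.

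**Step 1.** *For general x, y, the space U_x∩U_y is spanned by Q(x,y), which represents a general point of B.*

The point b = [Q(x,y)] is the image of the line xy, and it lies in ℙ(U_x∩U_y). The fibre of τ over any point of this linear space meets both E_x and E_y. Near b all fibres are points or lines, so such a fibre is the line xy. Hence b is isolated in the linear space.

**Step 2.** *No line bundle M has h⁰(M) ≥ 4 and h⁰(H−M) ≥ 2.*

Otherwise choose independent sections α₁,…,α₄ of M and β₀, β₁ of H−M. The products αᵢβⱼ are eight linear forms, so they have a common zero v ∈ ℙ⁸.

A general x is a smooth point of a component T of some member {β = 0} of the pencil. Both T and v lie in Π = {α₁β = … = α₄β = 0} ≅ ℙ⁴. The surface T is a component of an intersection of two quadrics in Π. If deg T ≤ 3, it is covered by lines, contrary to k = 0. So T is that complete intersection.

Hence Q(Π) spans a two-dimensional space. This space equals Q(x,Π), because T is smooth at x. So Q(v) ∈ U_x for general x. By Step 1, Q(v) = 0, that is, v ∈ X.

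The six 2×2 minors of the matrix (αᵢβⱼ) are quadrics containing X and singular at v. They are linearly independent, because their polarizations on X×X are the coordinates of

(β₀(x)β₁(y)−β₁(x)β₀(y))·α(x)∧α(y).

Thus dim U_v ≤ 4, a contradiction.

**Step 3.** *Z is smooth.*

Let V₀ be the kernel of the quadratic form, and let bars denote images in V/V₀. Isotropy gives dim(U_x∩V₀) ≥ ½ dim V₀. By Step 1 and (H3), U_x∩U_y∩V₀ = 0. So dim V₀ = 2j is even and V₀ ⊂ U_x+U_y.

The spaces Ū_x and Ū_y are then maximal isotropic of dimension 5−j, and they meet in dimension 1. They belong to the same family, so j is even. Since Z is irreducible, j = 0 or j = 2.

Suppose j = 2. Identify V/V₀ with Λ²ℂ⁴ so that Ū_x = α(x)∧ℂ⁴. Here α: X ⇢ ℙ³ is given by four sections of a line bundle M, without common divisor. Then Q̄(x,y) is a nonzero multiple of α(x)∧α(y). These vectors span V/V₀, so the four sections are independent.

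Fix a general y. The map x ↦ Q(x,y) is the tangential projection from y. By the proof of Lemma 3 with k = 0, it is a birational morphism on Bl_yX, given by anticanonical sections. Its image is not covered by lines, since free rational curves have anticanonical degree at least 2. So this image is not a cone with vertex the line ℙ(U_y∩V₀). Hence x ↦ [Q̄(x,y)] has two-dimensional image, and dim α(X) ≥ 2.

It follows that α∧α(y) vanishes on no divisor. Therefore

Q̄(·,y) = β_y·α∧α(y), with 0 ≠ β_y ∈ H⁰(H−M).

At y the left side vanishes to order at least 2, while α∧α(y) vanishes to order 1. So β_y(y) = 0. As y is general, h⁰(H−M) ≥ 2, contradicting Step 2.

**Step 4.** *X is a linear section of the spinor tenfold.*

The spinor tenfold Σ ⊂ ℙ¹⁵ parametrizes one family of isotropic 5-spaces U_t ⊂ V. We use its standard description (see [M]). First, det U^∨ = O(2). Second, Σ is the zero scheme of a quadratic map Θ: ℂ¹⁶ → V with Θ(t,ℂ¹⁶) = U_t for t ∈ Σ. Third, Θ(t,t′) ≠ 0 when dim(U_t∩U_{t′}) = 1.

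The spaces U_x form the bundle N_{X/ℙ⁸}(−2), of determinant −2H. Since Pic X is torsion-free, the morphism X → Σ, x ↦ U_x, pulls O(1) back to H. It is therefore induced by a linear map ι: ℂ⁹ → ℂ¹⁶.

The quadrics Θ∘ι vanish on X, so Θ∘ι = ρ∘Q for some ρ ∈ End V. By Step 1, a general Q(x,y) is an eigenvector of ρ with nonzero eigenvalue. These vectors form an irreducible family spanning V, so ρ is a nonzero scalar. Thus X = ι⁻¹(Σ) as schemes. Finally, ι is injective because X is not a cone.

This completes the proof of the Theorem. ∎

## 7. Existence

The table in [S2] also records examples, some with (H1)–(H3) left unverified. The next statement recovers those existence assertions. The base varieties themselves are taken from the literature.

**Proposition.** Every row is realized by a birational map with the stated base locus and invariants. It satisfies (H1)–(H3), except possibly in the three rows with c = 4 and g > 0, which [S2] also leaves unverified.

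*Proof.* **Threefold scrolls with d = 1 and λ = 4, 5.** Such a scroll is a section of ℙ¹×ℙ^{λ−1} by λ−3 hyperplanes. The map φ sends a 2×λ matrix M to the row space of (I | M). So Z is the section of 𝔾(1,λ+1) by λ−3 skew forms, all of whose nonzero combinations have rank 4.

This section is singular only at lines contained in the kernel of such a combination. That locus has dimension 0 or 3, while dim B = 4 or 6. So (H3) holds, and Z is factorial by Grothendieck's theorem on local complete intersections regular in codimension 3. The inverse is a linear projection.

**The other rows with δ > 0.** For d = 1 these are the examples with smooth image in [FH, §2]. For d = 2 they are the adjugate maps on symmetric and on traceless 3×3 matrices.

**The rows with δ = 0.** We first need X to exist and be cut out by quadrics.

- The elliptic scroll, and the projection of a section of 𝔾(1,5), are in [HKS].
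- Bl₅Q³ is in [S1, Example 4.5].
- The scrolls of degrees 9 to 12 are in [S3, Theorem 3.1], which uses a computer. The scroll of degree 8 is in [CMR, Example 2.7].
- The quadric fibration of degree 9 is a general member of |2ξ−F| on ℙ(O(1)³⊕O(2)).

The remaining varieties are classical. For linearly normal manifolds with q = 0 and λ ≤ 2s, the ideal is generated by quadrics [AR, Proposition 2].

Form W, H and G as in §2. Formula (5) gives G⁶ = Δ when n = 6, and G⁷H = dΔ when n = 8. For n = 8, the same Segre class formula applied to X gives

G⁸ = 7dΔ+70λ−44g−596−χ_top(X).

The Euler numbers, in the order of the table, are 14, −4, 14, 8, −10, 8, 6, 2, 6, 6, 6, 4, 8, 6. In each case G⁸ = Δ.

Let P be the polynomial attached to (c,a,Δ) in the proof of Lemma 2. Then χ(tG) = P(t) for −r−2 ≤ t ≤ 1. Indeed, the two end values are χ(I_X(1)) and χ(I_X(2)), and the others are χ(O_{ℙⁿ}(2t)). The intersection numbers above supply the top coefficient for n = 6 and the top two for n = 8. So χ(tG) = P(t) for all t.

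By duality and vanishing, h⁰(dG−H) = P(−r−1−d) = 1. As in Lemma 1, the resulting divisor D is prime, and it is the only divisor contracted by W → Z′ = Proj ⊕H⁰(tG). Hence Cl Z′ = ℤG, so Z′ is factorial. By (1) it is terminal, hence smooth in codimension 2.

The number Gⁿ⁻²H² equals 4, 16−λ or 62−5λ+2g for r = 1, 2, 3. In every row this is less than d²Δ. So DHGⁿ⁻² > 0, and the image of D has codimension 2. This gives (H3) for Z′.

Now let c ≤ 3. It remains to show that ⊕H⁰(tG) is generated in degree one; then Z′ = Z, and (H1) and (H2) follow. By Kodaira vanishing we may check this on a general curve section. That curve is rational, or elliptic of degree at least 3, or canonically polarized. By Noether's theorem the only obstruction is a hyperelliptic curve. In that case Z′ would doubly cover a variety of minimal degree at least 4. Such a variety has a hyperplane section that is not prime, contradicting Cl Z′ = ℤG.

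For c = 4 we have d = 1, and φ is birational with inverse a linear projection. ∎

## References

- [AR] A. Alzati, F. Russo, *Special subhomaloidal systems of quadrics and varieties with one apparent double point*, Math. Proc. Cambridge Philos. Soc. 134 (2003).
- [AS] A. Alzati, J. C. Sierra, *Special birational transformations of projective spaces*, arXiv:1203.5690.
- [BS] M. Beltrametti, A. Sommese, *The Adjunction Theory of Complex Projective Varieties*, de Gruyter, 1995.
- [CK] B. Crauder, S. Katz, *Cremona transformations with smooth irreducible fundamental locus*, Amer. J. Math. 111 (1989).
- [CMR] C. Ciliberto, M. Mella, F. Russo, *Varieties with one apparent double point*, J. Algebraic Geom. 13 (2004).
- [ESB] L. Ein, N. Shepherd-Barron, *Some special Cremona transformations*, Amer. J. Math. 111 (1989).
- [F] T. Fujita, *Classification Theories of Polarized Varieties*, Cambridge University Press, 1990.
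- [FH] B. Fu, J.-M. Hwang, *Special birational transformations of type (2,1)*, arXiv:1501.04410.
- [Ful] W. Fulton, *Intersection Theory*, Springer, 1984.
- [HKS] K. Hulek, S. Katz, F.-O. Schreyer, *Cremona transformations and syzygies*, Math. Z. 209 (1992).
- [M] S. Mukai, *Curves and symmetric spaces, I*, Amer. J. Math. 117 (1995).
- [S1] G. Staglianò, *On special quadratic birational transformations of a projective space into a hypersurface*, arXiv:1203.5417.
- [S2] G. Staglianò, *On special quadratic birational transformations whose base locus has dimension at most three*, Rend. Lincei Mat. Appl. 24 (2013), 409–436; arXiv:1205.5523.
- [S3] G. Staglianò, *Examples of special quadratic birational transformations into complete intersections of quadrics*, J. Symbolic Comput. 74 (2016); arXiv:1411.1227.
- [SV] A. Sommese, A. Van de Ven, *On the adjunction mapping*, Math. Ann. 278 (1987).
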